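\documentclass[10pt]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Can I check that I am in a superposition without trusting anyone and without forgetting what I saw?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yes, provided I have looked at many cats. With $n$ of them the risk to my memory falls as $1/n$, and the best possible constant can be found exactly.
\end{abstract}

\maketitle

Vedral has argued that an observer can know he is in a superposition and still be in it \cite{Vedral}. I will recall the argument and then strengthen it in two ways. The observer will not have to take anybody's word for it, and he will, with high probability, keep his memory of what he saw. I will also determine how high this probability can be.

The setting is Deutsch's version \cite{Deutsch} of Wigner's friend \cite{Wigner}. Alice has complete coherent control of a sealed laboratory in which Bob looks at Schr\"odinger's cat. Bob reports that he sees a definite outcome without saying which. Alice then passes him a note describing the entangled state of the atom, the cat and Bob himself (compare Albert \cite{Albert}). Neither message depends on the outcome, so the state survives both. Alice can also confirm the state by measuring the whole laboratory and tell Bob the result.

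But Bob has to believe her, as Vedral points out. An Alice who had seen the state collapse could write the very same note. Her measurement also has a price, for if Bob's outcome was definite she replaces it with a random one. Filan and Hope proved that some price is unavoidable: a test which reliably retains the memory of the branch gives no evidence of superposition \cite{Filan}. They concluded that one can learn that one may be placed in a superposition, but not that one is currently in it. Later work on the friend's memory points the same way \cite{Guerin,Baumann}. Most recently, Mordarski and Akhalwaya showed that perfectly measuring a basis unbiased to a $d$-valued record changes the record with probability at least $1-1/d$ \cite{Mordarski}.

The way out is to give Bob more to look at and to ask Alice for less than a complete measurement. Let Bob open $n$ boxes. Each has $q\geq 2$ possible outcomes, with probabilities $p_0,\dots,p_{q-1}>0$. Write $|i\rangle$ for the state of one box together with Bob's memory of it. For the usual cat,
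\begin{equation}
|0\rangle=|\textnormal{no decay}\rangle|\textnormal{cat alive}\rangle|\textnormal{Bob sees it alive}\rangle,\qquad
|1\rangle=|\textnormal{decay}\rangle|\textnormal{cat dead}\rangle|\textnormal{Bob sees it dead}\rangle .
\end{equation}
After the observations the laboratory is in the state
\begin{equation}
|\Psi\rangle=|\psi\rangle^{\otimes n}=\sum_z\sqrt{p(z)}\,|z\rangle,\qquad |\psi\rangle=\sum_i\sqrt{p_i}\,|i\rangle ,
\end{equation}
where $p(z)=p_{z_1}\cdots p_{z_n}$. I call the string $z$ Bob's record. As in \cite{Vedral}, ``Bob is in a superposition'' is short for his being part of this entangled state. If his observations cause a collapse, the state is instead $\rho^{\otimes n}$, with $\rho=\sum_ip_i|i\rangle\langle i|$.

Bob now sets Alice a \emph{challenge}. For this he needs a private classical notebook, whose contents Alice can neither learn directly nor alter. (If she can read and rewrite all of him, she can make him believe anything.) In the notebook he chooses at random a unitary $D$ that is diagonal in the records, a hint, and a set of acceptable answers. He applies $D$ and sends Alice the hint. She does whatever she likes to the laboratory and sends back an answer. Bob checks it against the notebook and undoes $D$. Let $s$ be the best probability of giving an acceptable answer from the hint alone.

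Why should a correct answer impress Bob? Suppose that, when he applies $D$, the world outside the notebook is in a state $|\xi\rangle=\sum_z|\xi_z\rangle$ containing at most $K$ different records. Alice may have prepared it herself, knowing the hint. If $E_a$ is the positive operator for her answer $a$, the Cauchy--Schwarz inequality gives
\begin{equation}
\langle\xi|D^\dagger E_aD|\xi\rangle\leq K\sum_z\langle\xi_z|E_a|\xi_z\rangle .
\end{equation}
The sum on the right is a probability distribution over answers which depends on nothing in the notebook except the hint. So for such states, and for mixtures of them,
\begin{equation}
\Pr[\textnormal{Bob accepts}]\leq Ks ,
\label{sound}
\end{equation}
however dishonest Alice is. If $s$ is exponentially small, a correct answer tells Bob that exponentially many versions of him were present. This is the known use of phase discrimination to certify coherence \cite{Napoli,Ringbauer}, with Bob as both the referee and the system.

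Bob needs no quantum skills for this. I will only use the unitaries $D_c|z\rangle=e^{2\pi i\,c\cdot z/q}|z\rangle$ with $c\in\mathbb{Z}_q^n$. He can apply one by advancing a dial with $q$ positions by $c\cdot z$ plus a secret random offset, leaving no other trace of the calculation. An honest Alice supplies the dial in a Fourier state, so that the shift becomes a phase \cite{BV}. If she supplies anything else, Eq.~(\ref{sound}) still holds, because for each fixed $z$ the shift is uniform and independent of $c$.

What does it mean for Bob to keep his memory? Quantum theory does not in general supply a joint distribution for his record before and after the test \cite{Guerin}, so I will use a witness. Before the test, Charlie copies the outcomes of a set $W$ of boxes, leaving the state
\begin{equation}
|\chi_W\rangle=\sum_z\sqrt{p(z)}\,|z\rangle|z_W\rangle_{\rm Charlie}.
\end{equation}
The test is then run as usual, with no knowledge of $W$. Afterwards Charlie compares his copy with Bob's record. Let $\epsilon_W$ be the probability that he finds even one discrepancy, averaged over the random choices and results of the test, and put
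\begin{equation}
\epsilon=\max_W\epsilon_W .
\end{equation}
Taking $W$ to be all the boxes describes a complete collapse. Taking the maximum means that Bob's definite memories are safe whichever of them happen to be definite.

To state the result, let $\sigma_t=(1-t)|\psi\rangle\langle\psi|+t\rho$ and
\begin{equation}
C(t)=H(p)-S(\sigma_t),
\end{equation}
where $H$ and $S$ are the Shannon and von Neumann entropies in bits. This is the relative entropy of $\sigma_t$ with respect to $\rho$. It is convex in $t$, positive for $t<1$ and zero at $t=1$, so it decreases strictly from $H(p)$ to $0$.

\medskip
\noindent\textit{Theorem. Fix $0<R<H(p)$, define $\kappa$ by $C(\kappa)=R$, and let
\begin{equation}
\Gamma_R=\frac{\pi^2}{16(q-1)\kappa}.
\label{main}
\end{equation}
(a) For every $\Gamma>\Gamma_R$ and all large $n$ there is a challenge with $s\leq2^{-Rn}$, and a strategy for Alice, with $\epsilon\leq\Gamma/n$. When the laboratory starts in $|\Psi\rangle$, Bob accepts and the laboratory ends in $|\Psi\rangle$, up to an exponentially small error.}

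\noindent\textit{(b) All challenges and strategies with $s\leq 2^{-Rn}$, for which Bob accepts $|\Psi\rangle$ with probability tending to one, have $\liminf n\epsilon\geq\Gamma_R$.}

\noindent\textit{(c) Allow any test at all, with Alice trusted and with any number of rounds, which accepts $|\Psi\rangle$ with probability tending to one and $\rho^{\otimes n}$ with probability tending to zero. The infimum of $\liminf n\epsilon$ over such tests is $\pi^2/[16(q-1)]$, whatever the $p_i$.}
\medskip

That coarse collective measurements barely disturb product states is known \cite{Poulin,AR}, and those works already yield a trusted test with a small fixed error and $\epsilon$ of order $1/n$. What is new here, as far as I know, is that an exponentially reliable test against an untrusted Alice costs no more than this order, together with the exact constants and the matching lower bounds. Since $\kappa\to1$ as $R\to0$, Bob can dispense with trust at an arbitrarily small relative increase in the risk to his memory.

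Let us start with fair cats, $q=2$ and $p_0=p_1=1/2$, where everything can be written down for finite $n$. Here $C(t)=1-h(t/2)$, with $h$ the binary entropy, and so
\begin{equation}
\Gamma_R=\frac{\pi^2}{32\,\delta},\qquad h(\delta)=1-R,\quad 0<\delta<\tfrac12 .
\end{equation}
Choose integers $1\leq\ell<n$ and $1\leq b\leq n/2$. Bob picks a uniformly random $n$-bit string $r$ and a uniformly random binary $(n-\ell)\times n$ matrix $G$. He applies $D_r$, gives the hint $(G,Gr)$ and accepts only the answer $r$. (Arithmetic on strings is modulo 2.) Call $c$ a candidate if $Gc=Gr$. There are at least $2^\ell$ candidates, all equally likely given the hint, so $s\leq2^{-\ell}$.

Alice works in the basis $|\tilde x\rangle=2^{-n/2}\sum_z(-1)^{x\cdot z}|z\rangle$, in which $|\Psi\rangle=|\tilde0\rangle$ and $D_r$ adds $r$ to $x$. Measuring $x$ would reveal $r$ but wreck Bob's memory. Instead, let $c(x)$ be a candidate nearest to $x$, at Hamming distance $w(x)$. She couples a pointer to the laboratory by
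\begin{equation}
|\tilde x\rangle\longrightarrow|\tilde x\rangle\otimes v(x),\qquad
v(x)=\cos\theta(w(x))\,|c(x)\rangle+\sin\theta(w(x))\,|\textnormal{don't know}\rangle ,
\end{equation}
where
\begin{equation}
\theta(w)=\min\Big\{\frac\pi2,\ \lambda\big(\sqrt{w+1}-1\big)\Big\},\qquad \lambda=\frac{\pi/2}{\sqrt{b+1}-1},
\end{equation}
and sends Bob the reading. She thus grows gradually more reluctant to answer as $w$ rises to $b$. (Declining to answer near an ambiguity is a device from differential privacy \cite{DworkLei}, and the square root is the statistician's way of equalizing variances \cite{Anscombe}.) If the laboratory starts in $|\Psi\rangle$, then $x=r$ and $v(r)=|r\rangle$. The whole exchange is therefore exactly
\begin{equation}
|\Psi\rangle|\textnormal{notebook says }r\rangle|\textnormal{blank paper}\rangle\longrightarrow
|\Psi\rangle|\textnormal{notebook says }r\rangle|\textnormal{paper says }r\rangle .
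\end{equation}
Every version of Bob reads the right answer, and the superposition is untouched.

Now bring in Charlie, with $|W|=k\geq1$. The challenge, Alice's coupling and the undoing of $D_r$ together send $|\tilde y\rangle$ to $|\tilde y\rangle\otimes v(y+r)$. Given Charlie's copy, the boxes in $W$ have a definite record, which is an equal superposition, with signs, of all values of $y$ on $W$. Projecting back onto that record replaces $v(y+r)$ by its average over these values. Outside $W$ we have $y=0$. The probability of a discrepancy is therefore
\begin{equation}
1-\|\mathbb{E}\,v\|^2=\mathbb{E}\,\|v-\mathbb{E}\,v\|^2\equiv{\rm Var}\,v ,
\end{equation}
with $y$ uniform on the strings supported in $W$. We still have to average this over $G$ and $r$.

Compare $v(y+r)$ with $v_0(y)=\cos\theta(|y|)\,|r\rangle+\sin\theta(|y|)\,|\textnormal{don't know}\rangle$, where $|y|$ is the Hamming weight. They are equal unless some candidate other than $r$ lies within distance $b$ of $y+r$. That ball contains at most $2^{nh(b/n)}$ strings, and each string other than $r$ is a candidate with probability $2^{\ell-n}$. As $\|v-v_0\|^2\leq2$ always, the mean of $\|v-v_0\|^2$ is at most $2^{1+\ell-n+nh(b/n)}$.

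For $v_0$ use the Poincar\'e inequality on the cube \cite{ODonnell}, ${\rm Var}\,v_0\leq\frac14\sum_{j\in W}\mathbb{E}\|v_0(y)-v_0(y+e_j)\|^2$, where $e_j$ flips bit $j$. If the other $k-1$ bits have weight $w$, the flip moves $v_0$ by at most $\theta(w+1)-\theta(w)\leq\lambda/(2\sqrt{w+1})$. Since $w$ is binomial, $\mathbb{E}[1/(w+1)]=(2/k)(1-2^{-k})$. Hence
\begin{equation}
{\rm Var}\,v_0\leq\frac k4\cdot\frac{\lambda^2}{4}\cdot\frac2k=\frac{\lambda^2}{8},
\end{equation}
and the size of $W$ has dropped out. By the triangle inequality for standard deviations,
\begin{equation}
\sqrt\epsilon\leq\frac{\pi}{\sqrt{32}\,(\sqrt{b+1}-1)}+2^{[1+\ell-n+nh(b/n)]/2}.
\label{finite}
\end{equation}
Taking $\ell=\lceil Rn\rceil$ and $b/n$ slightly below $\delta$ proves (a) for fair cats. With a thousand cats and $\ell=b=200$, a collapsed Bob is fooled with probability at most $2^{-200}$, while Eq.~(\ref{finite}) gives $\epsilon<0.002$.

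Could a cleverer Alice do better? Return to general $q$ and $p$, and consider any test whatever. Including all apparatus, messages and random choices, it is an isometry $V$ followed by a projector $\Pi$ for acceptance. The verdict is stored apart from the record, so $\Pi$ commutes with the record projectors. (If an entry of the record ends up blank or damaged, read it as $0$. This can only lower $\epsilon$.) Let $a_W$ be the probability of acceptance when Charlie has copied $W$. I claim that if $q\epsilon<1$ then, for every $W$,
\begin{equation}
\arcsin\sqrt{a_\emptyset}-\arcsin\sqrt{\min\Big\{1,\frac{a_W}{1-\epsilon}\Big\}}\ \leq\ 2\sqrt{\frac{(q-1)|W|\,\epsilon}{1-q\epsilon}} .
\label{angle}
\end{equation}
At $\epsilon=0$ this says that a collapsed Bob accepts at least as often as a superposed one, which is the obstacle found by Filan and Hope.

To prove it, let $P_x$ project onto the boxes in $W$ having the record $x\in\mathbb{Z}_q^W$, and keep only the part of the evolution that preserves this record:
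\begin{equation}
M_W=\sum_xP_xVP_x|\Psi\rangle .
\end{equation}
The terms are orthogonal, and remain so after applying $\Pi$. Thus $\|M_W\|^2=1-\epsilon_W$ and $\|\Pi M_W\|^2\leq a_W$, while $M_\emptyset=V|\Psi\rangle$. For $j\in W$,
\begin{equation}
M_{W\setminus j}-M_W=\sum_xP_xV\sum_{x'}P_{x'}|\Psi\rangle ,
\end{equation}
where $x'$ runs over the $q-1$ strings that differ from $x$ at $j$ only. By orthogonality in $x$ and Cauchy--Schwarz in $x'$, the squared norm is at most $(q-1)\sum_{x,x'}\|P_xVP_{x'}\Psi\|^2$. This last sum is the probability that Charlie finds box $j$ changed and no other box of $W$. These events are disjoint for different $j$. So for some $j\in W$ the distance $d=\|M_{W\setminus j}-M_W\|$ obeys $d^2\leq(q-1)\epsilon/|W|$.

Let $\gamma_W$ be the polar angle of the plane vector $(\|(1-\Pi)M_W\|,\|\Pi M_W\|)$. This vector has length at least $\sqrt{1-\epsilon}$, and removing $j$ from $W$ moves it by at most $d$. Therefore
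\begin{equation}
|\gamma_{W\setminus j}-\gamma_W|\leq\arcsin\frac{d}{\sqrt{1-\epsilon}}\leq\frac{d}{\sqrt{1-\epsilon-d^2}}\leq\sqrt{\frac{(q-1)\epsilon}{|W|(1-q\epsilon)}} .
\end{equation}
Remove boxes one at a time in this way until none is left, and use $\sum_{i\leq k}i^{-1/2}\leq2\sqrt k$. Since $\sin^2\gamma_\emptyset=a_\emptyset$ and $\sin^2\gamma_W\leq a_W/(1-\epsilon)$, Eq.~(\ref{angle}) follows.

In proving the lower bounds we may pass to a subsequence on which $n\epsilon$ is bounded, so that $\epsilon\to0$. For (c), take $W$ to be all the boxes. The left side of Eq.~(\ref{angle}) tends to $\pi/2$, which gives $\liminf n\epsilon\geq\pi^2/[16(q-1)]$.

For (b), the point is that Charlie already defeats Alice by copying just over $\kappa n$ boxes. Take $\kappa<t<t'<1$ and put each box in $W$ independently with probability $t$. The averaged state of the laboratory is $\sigma_t^{\otimes n}$, and its records have the distribution $p(z)$. Fix $\eta>0$ and let $Q$ project onto the typical records, so that ${\rm tr}\,Q\leq2^{n(H(p)+\eta)}$. Cut $\sigma_t^{\otimes n}$ down to its own typical subspace and then multiply by $Q$ on both sides. By the typical subspace theorem and the gentle measurement lemma \cite{Wilde}, this changes the state by $o(1)$ in trace norm, and the result $\tau$ satisfies $\tau\leq2^{-n(S(\sigma_t)-\eta)}Q$. The same inequality holds for $D\tau D^\dagger$, because $Q$ commutes with $D$. The probability of acceptance is thus at most
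\begin{equation}
2^{-n(S(\sigma_t)-\eta)}\ \mathbb{E}_{\rm hint}\sum_a\Pr[a\textnormal{ acceptable}\,|\,\textnormal{hint}]\ {\rm tr}(E_aQ)+o(1)
\ \leq\ s\,2^{n(C(t)+2\eta)}+o(1).
\end{equation}
Since $C(t)<R$, this tends to zero for small $\eta$. Also $|W|\leq t'n$ with probability tending to one. So there are sets with $|W|\leq t'n$ and $a_W\to0$, and Eq.~(\ref{angle}) gives $\liminf n\epsilon\geq\pi^2/[16(q-1)t']$. Letting $t'$ decrease to $\kappa$ proves (b).

It remains to prove (a) when the cats are not fair or have more than two fates. This also completes (c), on letting $R\to0$, since a collapsed Bob accepts with probability at most $s$. I will first build a gentle test for $|\Psi\rangle$, then make it ignore randomly rephased states, and finally let Alice run it once for each possible secret.

Fix $\Gamma>\Gamma_R$. Choose $\kappa_0<\kappa$ and a smooth function $\theta$ on $[0,\infty)$ with
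\begin{equation}
\theta(0)=0,\qquad\theta(t)=\frac\pi2\ \textnormal{ for }t\geq\kappa_0,\qquad\max_t\ t\,\theta'(t)^2<(q-1)\Gamma .
\label{profile}
\end{equation}
A smoothed version of $(\pi/2)\sqrt{t/\kappa_0}$ will do if $\kappa_0$ is close enough to $\kappa$. Let $u(t)=\cos\theta(t)|{\rm yes}\rangle+\sin\theta(t)|{\rm no}\rangle$ be the state of a two-level pointer. On a single box define
\begin{equation}
A=\frac{1-|\psi\rangle\langle\psi|}{1-\sum_ip_i^2},\qquad
L=1-\frac1{q-1}\sum_{i\neq i'}\sqrt{\frac{p_i}{p_{i'}}}\ |i\rangle\langle i'| .
\end{equation}
Both annihilate $|\psi\rangle$ and have mean 1 in $\rho$. Write $\bar A$ and $\bar L$ for their averages over the $n$ boxes, and put $F=\bar L-\bar A$. Both averages estimate the fraction of boxes that Charlie has copied. We would like to use $\bar L$, which has the right effect on the record, but it need not be Hermitian. So we use $\bar A$ and correct to first order:
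\begin{equation}
B=u(\bar A)+u'(\bar A)F,\qquad B^\dagger B=1+F^\dagger\theta'(\bar A)^2F,\qquad V=B\,(B^\dagger B)^{-1/2}.
\end{equation}
The middle identity holds because $u$ and $u'$ are orthogonal. It shows that $V$ is a well defined isometry from the laboratory to the laboratory and pointer. Since $\bar A|\Psi\rangle=F|\Psi\rangle=0$, we have $V|\Psi\rangle=|\Psi\rangle|{\rm yes}\rangle$ exactly.

Now fix $W$ and write $\chi=|\chi_W\rangle$ and $t=|W|/n$. All error estimates below are uniform in $W$. The reduced state of the laboratory in $\chi$ is a product, and each of $\bar A-t$, $F$ and $F^\dagger$ is an average of bounded single-box operators with zero mean in it. For any two of them, $X$ and $X'$,
\begin{equation}
\|XX'\chi\|=O(1/n).
\label{moment}
\end{equation}
Indeed, the squared norm is a sum of $n^4$ terms of size $O(n^{-4})$. A term vanishes if some box occurs in it exactly once, and only $O(n^2)$ terms are left. It follows that
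\begin{equation}
\|(V-B)\chi\|=\|(1-\sqrt{B^\dagger B})\chi\|\leq\|(B^\dagger B-1)\chi\|
\leq\theta'(t)^2\|F^\dagger F\chi\|+O(1)\,\|(\bar A-t)F\chi\|=O(1/n).
\end{equation}
By Taylor's theorem, replacing $u(\bar A)$ by $u(t)+u'(t)(\bar A-t)$ and $u'(\bar A)$ by $u'(t)$ changes $B\chi$ by at most a constant times $\|(\bar A-t)^2\chi\|+\|(\bar A-t)F\chi\|$. Using Eq.~(\ref{moment}) again,
\begin{equation}
V\chi=\chi\otimes u(t)+(\bar L-t)\chi\otimes u'(t)+O(1/n).
\label{expand}
\end{equation}
The first term leaves Bob's record in agreement with Charlie's. For the second, the definition of $L$ gives
\begin{equation}
(\bar L-t)\chi=-\frac1{(q-1)n}\sum_z\sqrt{p(z)}\,|z\rangle\sum_{x}|x\rangle_{\rm Charlie},\qquad
\|(\bar L-t)\chi\|^2=\frac{t}{(q-1)n},
\label{flip}
\end{equation}
where $x$ runs over the $(q-1)|W|$ strings that differ from $z_W$ in exactly one place. Note that the norm does not depend on the $p_i$.

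For the second step I need the following facts about the Schur--Weyl decomposition \cite{KW,CM}. There are orthogonal projectors $Y_\mu$, summing to the identity and labelled by the polynomially many partitions $\mu$ of $n$ into at most $q$ parts. Each is a linear combination of permutations of the boxes and commutes with all such permutations. For every single-box state $\sigma$,
\begin{equation}
{\rm tr}\,Y_\mu\leq{\rm poly}(n)\,2^{nH(\mu/n)},\qquad
{\rm tr}\,(Y_\mu\sigma^{\otimes n})\leq{\rm poly}(n)\,2^{-n\mathcal{D}(\mu/n\,\|\,{\rm spec}\,\sigma)},
\label{schur}
\end{equation}
where $\mathcal{D}$ is the relative entropy, the spectrum is in decreasing order, and the polynomials depend only on $q$.

Put $S_0=S(\sigma_{\kappa_0})$. Since $C(\kappa_0)>R$, we can choose $\eta>0$ with $R+S_0+3\eta<H(p)$. Let $Y$ be the sum of the $Y_\mu$ with $H(\mu/n)\leq S_0+\eta$. It commutes with $V$, which is permutation invariant. There is therefore a unitary $U$ on the laboratory and pointer that sends $|\xi\rangle|{\rm no}\rangle$ to $V|\xi\rangle$ for $|\xi\rangle$ in the range of $Y$, and acts as the identity on the range of $1-Y$. For this unitary,
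\begin{equation}
U\chi|{\rm no}\rangle-V\chi=(1-Y)\big(\chi|{\rm no}\rangle-V\chi\big).
\label{cut}
\end{equation}
If $t\geq\kappa_0$, this is $O(1/n)$ by Eq.~(\ref{expand}), because then $u(t)=|{\rm no}\rangle$ and $u'(t)=0$. If $t\leq\kappa_0$, its norm is at most $2\|(1-Y)\chi\|$, which is exponentially small. To see this, average the laboratory's state over permutations. The result is at most $(n+1)\sigma_t^{\otimes n}$, since $tn$ is the most likely value of a binomial variable with mean $tn$. Now apply Eq.~(\ref{schur}). We have $S(\sigma_t)\leq S_0$, and by Pinsker's inequality and the continuity of entropy, distributions whose entropies differ by at least $\eta$ have relative entropy bounded away from zero. So Eq.~(\ref{expand}) holds with $U\chi|{\rm no}\rangle$ in place of $V\chi$, for every $W$.

What we have gained is that $U$ hardly notices a definite record. Call $z$ ordinary if it has at least $2^{n(H(p)-\eta)}$ distinct rearrangements. The other records have exponentially small total probability under $p(z)$. Rearranging $z$ does not change $\langle z|Y|z\rangle$, so for ordinary $z$
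\begin{equation}
\langle z|Y|z\rangle\leq2^{-n(H(p)-\eta)}\,{\rm tr}\,Y\leq{\rm poly}(n)\,2^{-n(R+\eta)} .
\label{small}
\end{equation}
Also, $U-1=Y(U-1)Y$, so the pointer operator $\langle z|U|z\rangle$ is within $2\langle z|Y|z\rangle$ of the identity.

Here, finally, is the challenge. Bob's hint is a list of $m=\lceil2^{Rn}\rceil$ independent uniformly random strings $c_1,\dots,c_m\in\mathbb{Z}_q^n$. He secretly picks a uniform index $r$, applies $D_{c_r}$ and accepts only the answer $r$, so $s=1/m$. Alice has $m$ pointers set to ``no''. For $i=1,\dots,m$ in turn she applies $U_i=D_{c_i}UD_{c_i}^\dagger$ to the laboratory and pointer $i$. She then reads the pointers and answers with the first one showing ``yes'', if there is one.

Fix $r$ and $c_r$. Averaging over $c_i$ for $i\neq r$ gives $\mathbb{E}\,U_i=\sum_z|z\rangle\langle z|\otimes\langle z|U|z\rangle$. Let $T$ be a product of distinct $U_i$ with $i\neq r$, and let $\xi$ be a unit vector that does not depend on their strings. By independence $\mathbb{E}\,T$ is the product of the averages, and so
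\begin{equation}
\mathbb{E}\,\|T\xi-\xi\|^2=2-2\,{\rm Re}\,\langle\xi|\,\mathbb{E}\,T\,|\xi\rangle
\leq4m\max_{z\ {\rm ordinary}}\langle z|Y|z\rangle+4\Pr\nolimits_\xi[z\textnormal{ is not ordinary}].
\label{idle}
\end{equation}
The first term is exponentially small by Eq.~(\ref{small}). Apply this to the steps before $r$, with $\xi_0=D_{c_r}\chi|{\rm no}\cdots{\rm no}\rangle$, and to the steps after $r$, with $\xi_1=U_r\xi_0$. For $\xi_0$ the second term is exponentially small too. For $\xi_1$ it is $O(1/n^2)$, because by Eq.~(\ref{flip}) both leading terms of Eq.~(\ref{expand}) give the records weights proportional to $p(z)$.

By the triangle inequality, Alice's whole sequence takes $\xi_0$ to $\xi_1$ with a root mean square error $O(1/n)$. Once Bob has undone $D_{c_r}$, the state is therefore given by Eq.~(\ref{expand}), with the other pointers still showing ``no''. Thus
\begin{equation}
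\sqrt{\epsilon_W}\leq\sqrt{\frac{t\,\theta'(t)^2}{(q-1)n}}+O(1/n),
\end{equation}
and Eq.~(\ref{profile}) gives $\epsilon\leq\Gamma/n$ for large $n$. When Charlie copies nothing, $V|\Psi\rangle=|\Psi\rangle|{\rm yes}\rangle$ is exact and the errors in Eqs.~(\ref{cut}) and (\ref{idle}) are exponentially small. Alice then answers $r$ and the laboratory returns to $|\Psi\rangle$, up to an exponentially small error. This completes the proof of the theorem.

It is worth being clear about what Bob has and has not got. He needs no trust to conclude that he was in a superposition when he set the challenge. That he is still in it afterwards, with his memory intact, is something an honest Alice achieves. A malicious one could always answer first and measure him later. The optimality in (b) concerns a single challenge of the kind defined above, and for tests with many rounds the lower bound I have proved is (c).

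Nor can Bob protect every conceivable fact about his record. Suppose Charlie coherently copies just one bit $f(z)$, without learning the individual outcomes. For a uniformly random function $f$, the coherence between two different records survives with probability $1/2$. So if a test almost always accepts $|\Psi\rangle$ and almost never accepts $\rho^{\otimes n}$, some $f$ brings its acceptance probability down to about $1/2$ or less. The proof of Eq.~(\ref{angle}) did not use the product form of $|\Psi\rangle$. Applied to the single two-valued record $f$, it shows that the test changes $f$ with a probability bounded away from zero. The obstacle of Filan and Hope survives for such bits. It is the things Bob actually looked at, singly or in any collection, that escape it.

We can now improve on the bet that Alice offers Bob in \cite{Vedral}. Let him look at a thousand fair cats, copy any ten outcomes into his notebook without telling her which, and set the challenge with $\ell=b=200$. If he believes that looking collapses the state, he should give odds of $2^{200}-1$ to one against her finding $r$. If quantum theory holds, the string $y$ above has weight at most ten. She then finds $r$ with probability at least $\cos^2\theta(10)>0.92$, less a negligible correction, where $\theta$ is the angle used for fair cats. In the same run Bob can check the ten outcomes against his memory, and with probability above $0.998$ they will all be there.

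Whether a brain could ever be kept coherent enough for this is a question on which nothing above has any bearing. A small automaton is a more plausible first Bob, although the decoding I have asked of Alice takes exponential time and would have to be replaced by something efficient. Such an automaton could establish for itself that it had been in a great many minds at once, and still be able to say what it had seen.

\end{document}
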